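\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,hyperref,cite}
\usepackage[margin=3cm]{geometry}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Exponential Growth of Magnetic Fields in a\\ Weakly Anisotropic Cyclical Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a cyclical Universe can act as a dynamo for the minimally coupled Maxwell field. Each cycle consists of a conducting phase and of an empty phase without currents. In the isotropic model of Leite and Pavlovi\'c, the field gained during contraction is lost again during expansion. We prove, for an arbitrary periodic Bianchi~I metric, that magnetic fields grow exponentially from cycle to cycle if and only if there is some shear in the empty phase, however weak. An exact sum rule bounds the gain per cycle from below, an energy inequality bounds it from above, and both bounds have optimal constants. The growth survives at large finite conductivity and, for anisotropies of order one, when the cycles have random lengths. In an explicit example an anisotropy of $10^{-3}$ raises zero-point fluctuations above $6\times10^{-14}$~G on the scale of 1~Mpc in $6.7\times10^4$ cycles. This exceeds the blazar bounds, with negligible backreaction and no strong coupling. The background is prescribed, and no particular theory of gravity is assumed.
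\end{abstract}

\section{Introduction}

Magnetic fields are observed in galaxies and clusters, and $\gamma$-ray data indicate that they also fill the voids between them \cite{NV,DN}. For a coherence length of 1~Mpc, a joint analysis of H.E.S.S. and Fermi-LAT blazar data gives $B>7.1\times10^{-16}$~G, which rises to about $4\times10^{-14}$~G if the sources are long-lived \cite{HESS}. Such fields are hard to produce astrophysically, and a cosmological origin is therefore attractive.

The obstacle to a cosmological origin is conformal invariance, which prevents an isotropic flat Universe from amplifying the Maxwell field \cite{TW}. The usual remedy is to couple the field to a scalar or to curvature, either during inflation \cite{TW,Ratra} or around a bounce \cite{Qian,Frion}. This changes electrodynamics, and can bring the strong coupling and backreaction problems \cite{DMR}. Amplification by negative spatial curvature has also been proposed \cite{BT} and disputed \cite{ARD}.

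Leite and Pavlovi\'c \cite{LP} suggested that cyclic cosmology makes new couplings unnecessary. In their model the Universe is a good conductor while it expands and is essentially empty when it starts to contract. A seed electric field then induces a magnetic field, which grows as the scale factor $a$ decreases. This growth is, however, only compression. The quantity $a^4(E^2+B^2)$, averaged over space, cannot increase, so the seed must already carry the comoving energy of the field to be explained.

Anisotropy breaks conformal flatness without changing electrodynamics \cite{ZS}, and two works on this effect are closest to ours. Pal, Maity and Do \cite{PMD} prescribed an anisotropy of order one during inflation. They reported a field of about $4\times10^{-20}$~G at 1~Mpc, four orders of magnitude below the weaker bound quoted above. Motaharfar and Singh \cite{MS} found numerically that one anisotropic bounce in loop quantum cosmology can raise the energy of a magnetic field by several orders of magnitude. Their field is homogeneous and has to be supplied initially. Separately, oscillating universes are known to excite fields by parametric resonance \cite{GHRT}. That argument does not carry over directly to photons, which do not feel the oscillation of $a$ and whose electric field is destroyed by the plasma in every cycle.

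In this work we keep the two phases of Ref.~\cite{LP} and drop exact isotropy. We find that any shear in the empty phase turns the cycle into a dynamo, so that an arbitrarily small seed is sufficient. The result is non-perturbative and holds for every periodic Bianchi~I metric. The growing modes have a finite wavelength, set by the conformal duration of the empty phase.

We describe the geometry in \S~\ref{sec:geo} and derive the map that advances the field by one cycle in \S~\ref{sec:em}. In \S~\ref{sec:gen} we prove the criterion for growth and the bounds on its rate, and in \S~\ref{sec:evol} we compute the present field in an example. Assumptions and limitations are discussed in \S~\ref{sec:concl}.

\section{Geometry of the Cyclical Universe}\label{sec:geo}

We consider the metric
\begin{equation}\label{metric}
ds^2=-dt^2+h_{ij}(t)\,dx^idx^j ,\qquad h_{ij}(t+t_c)=h_{ij}(t),
\end{equation}
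where $h_{ij}$ is smooth and positive definite, and need not be diagonal. The interval $0<t<t_1$ is the \emph{empty phase}, which may for instance surround the turnaround. The interval $t_1<t<t_c$ is the \emph{conducting phase}, which contains the hot era and the present epoch. The shear vanishes on an interval exactly when $h_{ij}$ changes there only by an overall factor.

As in Ref.~\cite{LP}, the physics responsible for the cycles is represented by an effective source in Einstein's equations. We allow this source to have anisotropic pressure. For the axisymmetric metric used in our examples,
\begin{equation}\label{axi}
ds^2=a^2\left(-d\eta^2+b^2dx^2+dy^2+dz^2\right),\qquad dt=a\,d\eta ,
\end{equation}
the required pressure difference is
\begin{equation}\label{stress}
8\pi G\,(p_x-p_y)=\frac{1}{a^3b}\frac{d}{dt}\big(a^3\dot b\big).
\end{equation}
It tends to zero with the amplitude of $\ln b$. We will see that the geometry of the conducting phase does not affect the gain, so the observed part of the cycle can be exactly isotropic.

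Let $\mathbf n$ be a unit vector. Here and below, vector operations refer to the Euclidean metric of the comoving coordinates. We restrict the quadratic form $g_{ij}=h_{ij}/\sqrt{\det h}$ to the plane orthogonal to $\mathbf n$ and write the resulting $2\times2$ matrix as
\begin{equation}
g_\perp(t)=v(t)\,S(t),\qquad v>0,\qquad \det S=1 .
\end{equation}
Then $v=(h^{ij}n_in_j)^{1/2}$ is the comoving speed of a light front with normal $\mathbf n$, and $S$ describes the shape of that front. The matrix $S^{-1}\dot S$ has real eigenvalues $\pm s(t)$, where $s\ge0$ is the difference between the two principal expansion rates within the front. Our results depend on three numbers,
\begin{equation}\label{defs}
L=\int_0^{t_1}v\,dt,\qquad
\Gamma=\frac1{L^2}\det\int_0^{t_1}vS\,dt,\qquad
\ell=\int_0^{t_c}s\,dt .
\end{equation}
$L$ is the distance covered by the front during the empty phase and $\ell$ is its total deformation over a cycle.

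To interpret $\Gamma$, we use $\det X=\frac12\tr(X\,\mathrm{adj}X)$ and the linearity of the adjugate on $2\times2$ matrices, which give
\begin{equation}\label{Gamma}
\Gamma=\frac1{L^2}\int_0^{t_1}\!\!\int_0^{t_1}v(t)v(t')\,\tfrac12\tr\!\big[S(t)^{-1}S(t')\big]\,dt\,dt' .
\end{equation}
The matrix in brackets has positive eigenvalues with product one. Hence $\Gamma\ge1$, with equality only if $S$ is constant in the empty phase. Two positive quadratic forms in three dimensions that are not proportional can have proportional restrictions to at most two planes, the circular sections of an ellipsoid. Therefore, if the shear is nonzero at any moment of the empty phase, $\Gamma>1$ for all $\mathbf n$ except along at most two axes.

\section{Electrodynamics on the Anisotropic Background}\label{sec:em}

We use Heaviside--Lorentz units with $\hbar=c=1$. The medium is neutral, comoving, and obeys Ohm's law with a periodic conductivity $\sigma(t)\ge0$. In terms of the flux densities $\B^i=\sqrt{\det h}\,B^i$ and $\D^i=\sqrt{\det h}\,E^i$, Maxwell's equations take the form they have in an anisotropic medium \cite{Pleb},
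\begin{equation}\label{maxwell}
\dot\B=-\nabla\times(g\D),\qquad
\dot\D=\nabla\times(g\B)-\sigma\D,\qquad
\nabla\cdot\B=\nabla\cdot\D=0 .
\end{equation}
For a mode with wave vector $\mathbf k=k\mathbf n$, both fields lie in the plane orthogonal to $\mathbf n$. Denoting by $J$ the rotation $\mathbf n\times$ of this plane, we have
\begin{equation}\label{modes}
\dot\B=-ikv\,JS\,\D,\qquad \dot\D=ikv\,JS\,\B-\sigma\D .
\end{equation}
Since $S$ is symmetric with unit determinant, $SJS=J$. We define the \emph{gain} $\mu(\mathbf k)$ as the largest modulus of an eigenvalue of the map that advances \eqref{modes} by one cycle. The metric is periodic, so $\mu>1$ means that the physical field grows between corresponding moments of successive cycles.

Consider $Q=\B^\dagger S\B+\D^\dagger S\D$. The terms proportional to $k$ cancel in its derivative, leaving
\begin{equation}\label{energy}
\dot Q=\B^\dagger\dot S\B+\D^\dagger\dot S\D-2\sigma\,\D^\dagger S\D\le s\,Q .
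\end{equation}
It follows that, for any conductivity,
\begin{equation}\label{upper}
\mu(\mathbf k)\le e^{\ell/2}.
\end{equation}
In an isotropic Universe $s=0$ and $Q=a^4(|E|^2+|B|^2)$. This is the absence of net amplification mentioned in the introduction.

\subsection{Flux Freezing in the Conducting Phase}\label{sec:cond}

A perfect conductor removes the electric field and freezes the magnetic flux,
\begin{equation}\label{proj}
(\B,\D)\longmapsto(\B,0).
\end{equation}
A related effect is known in plasma physics, where rapid ionization around a wave leaves a static magnetic field \cite{WDM}. We call the cycle \emph{ideal} if $\sigma=0$ in the empty phase and the conducting phase acts as \eqref{proj}.

The error in this description can be bounded. For $t_1\le t\le t_c$, put $w=k\|g_\perp\|$, $\Sigma(t)=\int_{t_1}^t\sigma\,dt'$ and
\begin{equation}\label{chi}
u(t)=e^{-\Sigma(t)}+\int_{t_1}^te^{\Sigma(t')-\Sigma(t)}w(t')\,dt',\qquad
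\chi=u(t_c)+\int_{t_1}^{t_c}wu\,dt .
\end{equation}
Take $|\B(t_1)|,|\D(t_1)|\le1$, and let $A$ be the larger of 1 and the maximum of $|\B|$ in the conducting phase. The second of Eqs.~\eqref{modes} gives $|\D(t)|\le u(t)A$. The first then gives $|\B(t)-\B(t_1)|\le\chi A$, so that $A\le1+\chi A$. For $\chi<1$, each field therefore differs from its value in \eqref{proj} by at most $\chi/(1-\chi)$.

Now let $\sigma=\Lambda\sigma_0(t)$, where $\sigma_0$ is positive inside the conducting phase and may vanish smoothly at its ends. By dominated convergence, $\chi\to0$ as $\Lambda\to\infty$, uniformly for bounded $k$. A residual conductivity in the empty phase changes the evolution there by $O(\int_0^{t_1}\sigma\,dt)$. Eigenvalues are continuous, so a mode that grows in the ideal cycle also grows when both errors are small enough, and its gain tends to the ideal value.

\subsection{Free Propagation in the Empty Phase}\label{sec:vac}

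For $\sigma=0$ the combinations $F_\pm=\B\mp i\D$ decouple and obey $\dot F_\pm=\pm kvJSF_\pm$. Let $T(k)$ be the matrix that propagates the equation
\begin{equation}\label{F}
\dot F=kv\,JS\,F
\end{equation}
from $0$ to $t_1$. The field leaves the conducting phase with $\D=0$, so $F_+=F_-=\B$ at $t=0$. At $t=t_1$ only $\B=(F_++F_-)/2$ is retained. One ideal cycle thus acts as
\begin{equation}\label{M}
\B\longmapsto M(k)\B,\qquad M(k)=\tfrac12\big[T(k)+T(-k)\big],
\end{equation}
and $\mu$ is the spectral radius of $M$.

If $S$ is constant in the empty phase, $(JS)^2=-1$ gives $T=\cos kL+JS\sin kL$, and hence
\begin{equation}\label{nogain}
M(k)=\cos kL .
\end{equation}
No mode grows in that case, whatever the anisotropy of the conducting phase.

\section{Magnetic Field Generation over Many Cycles}\label{sec:gen}

Our main result is the following. \emph{For every periodic metric \eqref{metric} and every direction $\mathbf n$, the gain in the ideal cycle satisfies}
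\begin{equation}\label{main}
1+\tfrac32(\Gamma-1)\;\le\;\sup_{k>0}\mu(k\mathbf n)\;\le\;e^{\ell/2},
\end{equation}
\emph{and the lower bound is met at one of the wave numbers $k_m=m\pi/L$, $m=1,2,\dots$ Exponentially growing modes exist if and only if the shear does not vanish identically in the empty phase.}

The upper bound is \eqref{upper}, and the necessity of shear is \eqref{nogain}. To prove the lower bound we study the even function
\begin{equation}
f(k)=\tfrac12\tr M(k),
\end{equation}
which satisfies $|f|\le\mu$ for real $k$. We need its behaviour at small $k$ and at large complex $k$.

Iterating \eqref{F} gives a power series for $T(k)$ that converges for all complex $k$, so $f$ is entire. The term of second order is
\[
k^2\int_0^{t_1}\!dt\int_0^t\!dt'\;Jg_\perp(t)\,Jg_\perp(t').
\]
The trace of the integrand is symmetric in $t$ and $t'$. The trace of this term is therefore $\frac12k^2\tr[(JX)^2]$, with $X=\int_0^{t_1}g_\perp dt$. Since $(JX)^2=-\det X=-\Gamma L^2$,
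\begin{equation}\label{small}
f(k)=1-\tfrac12\Gamma L^2k^2+O(k^4).
\end{equation}

For complex $k$, Eq.~\eqref{F} gives
\[
\frac{d}{dt}\big(F^\dagger SF\big)=F^\dagger\dot SF+2v\,\mathrm{Re}\big(k\,F^\dagger JF\big).
\]
The number $F^\dagger JF$ is purely imaginary, and its modulus is at most $F^\dagger SF$ because $J=S^{1/2}JS^{1/2}$. The right-hand side is thus at most $(s+2v|\mathrm{Im}\,k|)F^\dagger SF$. Integrating, we find
\begin{equation}\label{type}
|f(k)|\le C\,e^{L|\mathrm{Im}\,k|},
\end{equation}
with $C$ independent of $k$.

We now integrate $f(k)/(k^2\sin kL)$ around the circles $|k|L=(j+\frac12)\pi$, with $j$ an integer. On them $|\sin kL|\ge C'e^{L|\mathrm{Im}\,k|}$ for a fixed $C'>0$, so by \eqref{type} the integral vanishes as $j\to\infty$. By \eqref{small}, the residue at $k=0$ is $L(1-3\Gamma)/6$. The residues at $k=\pm k_m$ are each $(-1)^mLf(k_m)/(m\pi)^2$. Setting the sum of all residues to zero gives the sum rule
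\begin{equation}\label{sumrule}
\sum_{m=1}^\infty\frac{6}{\pi^2m^2}\,(-1)^mf(k_m)=1+\tfrac32(\Gamma-1).
\end{equation}
The weights $6/(\pi m)^2$ are positive and add up to one. At least one of the numbers $(-1)^mf(k_m)$ is therefore no smaller than the right-hand side, which proves \eqref{main}.

If there is shear in the empty phase, then $\Gamma>1$ in almost every direction, by \S~\ref{sec:geo}. By continuity, $\mu\ge\mu_0>1$ on an open set of wave vectors. This completes the proof of the criterion. Since $\|M^N\|\ge\mu^N$, any random seed with a positive definite spectrum on that set has an rms field that grows at least as $\mu_0^N$ over $N$ cycles.

The method has classical roots. Interpolation formulae of this kind underlie Bernstein's inequality for entire functions \cite{Boas}, and Jagerman applied cardinal series to the discriminant of Hill's equation (see \cite{MW}). Our criterion is a quantitative counterpart, for the dissipative map \eqref{M}, of Borg's theorem that a Hill equation without finite instability intervals has a constant potential \cite{Borg}.

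\subsection{Optimality of the Bounds}\label{sec:opt}

Let $S=1$ during the first half of the distance $L$ and $S=S_1=\diag(Z,1/Z)$ during the second half, with $Z>1$. Let $S$ return monotonically to 1 in the conducting phase, so that $\ell=2\ln Z$. At $k=k_1$ each half lasts a quarter of a period, and
\begin{equation}
M=JS_1J=-S_1^{-1},\qquad \mu=Z=e^{\ell/2}.
\end{equation}
Smooth monotonic approximations to the step come arbitrarily close to this value, so the upper bound is sharp. The same profile checks \eqref{sumrule}. With $c=(Z+Z^{-1})/2$ one finds $f=\cos^2(kL/2)-c\sin^2(kL/2)$ and $\Gamma=(1+c)/2$, and both sides equal $(1+3c)/4$.

This example also shows how the mechanism works. A magnetic field along the second axis becomes, after a quarter period, an electric field along the first axis. Stretching the first axis relative to the second does work on it. A quarter period later the field is again magnetic and along the second axis, so undoing the deformation does work on it once more. Without the empty phase the field would keep its direction, and the two contributions would cancel.

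For the lower bound we use the metric \eqref{axi}. Let the empty phase be $0<\eta<\eta_1$, and put $\tau=\eta/\eta_1$. For $\mathbf n=(\cos\vartheta,\sin\vartheta,0)$, in the basis $(-\sin\vartheta,\cos\vartheta,0)$, $(0,0,1)$,
\begin{equation}
S=\diag(Z,1/Z),\qquad Z^2=b^2\sin^2\vartheta+\cos^2\vartheta,\qquad av=Z/b\equiv q .
\end{equation}
Define
\begin{equation}
\theta(\tau)=k\eta_1\int_0^\tau q\,d\tau',\qquad \Theta=\theta(1)=kL,\qquad
\gamma=\frac12\frac{d\ln Z}{d\tau}=\frac{\sin^2\vartheta}{2q^2}\frac{d\ln b}{d\tau}.
\end{equation}
For a real solution of \eqref{F}, the variable $\xi=e^{-i\theta}(Z^{1/2}F_1+iZ^{-1/2}F_2)$ obeys $d\xi/d\tau=\gamma e^{-2i\theta}\bar\xi$. Hence $\xi(1)=\alpha\xi(0)+\beta\bar\xi(0)$, with $|\alpha|^2-|\beta|^2=1$. The $j$th iterate of this equation is bounded by $V^j/j!$, where $V=\int_0^1|\gamma|d\tau$, so
\begin{equation}\label{born}
|\alpha-1|+|\beta-\beta_1|\le e^V-1-V,\qquad \beta_1=\int_0^1\gamma\,e^{-2i\theta}d\tau .
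\end{equation}
For diagonal $S$, changing the sign of $k$ changes only the signs of the off-diagonal entries of $T$. Thus $M=\diag(M_+,M_-)$ is the diagonal part of $T$. If $b$ has the same value at both ends of the empty phase,
\begin{equation}\label{Mpm}
M_\pm=\mathrm{Re}\big[e^{i\Theta}(\alpha\pm\beta)\big].
\end{equation}

Take now $\vartheta=\pi/2$ and $\ln b=\epsilon\sum_{m=1}^Km^{-1}\cos2\pi m\tau$, with $K$ fixed and $\epsilon\to0$. The profile is symmetric in time, so $T(k)=T(-k)^{-1}$, and with $\det T=1$ this gives $M_+=M_-$. Hence $\mu=|\mathrm{Re}(e^{i\Theta}\alpha)|$. By \eqref{born}, $\mu$ can exceed one only if $\Theta$ is within $O(\epsilon)$ of a multiple of $\pi$. At those multiples $|\beta_1|$ equals $\pi\epsilon/2$ or zero, and $|d\beta_1/d\Theta|\le2V=O(\epsilon)$. Using $\mu\le(1+|\beta|^2)^{1/2}$ we obtain
\begin{equation}
\sup_k\mu-1\le\frac{\pi^2\epsilon^2}{8}+O(\epsilon^3),\qquad
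\Gamma-1=\frac{\epsilon^2}{2}\sum_{m=1}^K\frac1{m^2}+O(\epsilon^3).
\end{equation}
The ratio of the leading terms tends to $3/2$ as $K\to\infty$. The constant $3/2$ in \eqref{main} therefore cannot be increased.

\subsection{Cycles of Irregular Length}\label{sec:random}

For stronger anisotropy the cycles need not have equal lengths, much as in the stochastic resonance of preheating \cite{KLS}. Take the metric \eqref{axi}, with $b=1$ at both ends of the anisotropic interval. Let this interval be preceded in each cycle by an isotropic empty interval of random duration, which adds a phase $\phi$. We take these phases to be independent and uniform, as is appropriate when the conformal durations vary by much more than $1/k$. Then \eqref{Mpm} becomes
\begin{equation}
M_\pm=\mathrm{Re}\big[e^{i\Theta}(\alpha e^{i\phi}\pm\beta e^{-i\phi})\big]=R_\pm\cos(\phi+\phi_\pm),\qquad
R_\pm=\big|e^{i\Theta}\alpha\pm e^{-i\Theta}\bar\beta\big| ,
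\end{equation}
with constant $\phi_\pm$. The mean of $\ln|\cos\phi|$ is $-\ln2$. By the law of large numbers, the growth rate per cycle is almost surely $\ln(R_\pm/2)$. Moreover,
\[
\tfrac12(R_+^2+R_-^2)=2|\alpha|^2-1\ge2f^2-1,
\]
where $f$ refers to the anisotropic interval alone. If $\Gamma\ge1.4$ for that interval, \eqref{sumrule} gives $|f|\ge1.6$ at some $k_m$. There $\max R_\pm^2\ge4.12>4$, and the field grows exponentially with probability one.

\subsection{Evolution from Zero-Point Fluctuations}\label{sec:evol}

We return to the ideal periodic cycle and compute the field for the metric \eqref{axi} with
\begin{equation}\label{profile}
\ln b=\epsilon\sin2\pi\tau,\qquad \epsilon=10^{-3}.
\end{equation}
Outside the empty phase $b$ is brought smoothly back to 1, and we set $a=b=1$ today. Then $\gamma=\pi\epsilon q^{-2}\sin^2\vartheta\cos2\pi\tau$. Since $\sin^2\vartheta\le q^2$, we have $V\le2\epsilon$. Since $e^{-\epsilon}\le q\le e^\epsilon$, we have $|\theta-\Theta\tau|\le\frac14\Theta(e^{2\epsilon}-1)$. Replacing $q$ by 1 and $\theta$ by $\Theta\tau$ therefore changes $\beta_1$ by at most $\epsilon(e^{2\epsilon}-1)(2+\Theta)$. The remaining integral is elementary, and \eqref{born} and \eqref{Mpm} give
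\begin{equation}\label{Mexp}
M_\pm=\cos\Theta\pm\pi\epsilon\sin^2\vartheta\,\frac{\Theta\sin\Theta}{\Theta^2-\pi^2}+r_\pm,\qquad
|r_\pm|\le2.01\,(3+\Theta)\,\epsilon^2 .
\end{equation}

Consider first the band $\Theta=\pi+\delta$ with $|\delta|<0.07$. There the fraction in \eqref{Mexp} differs from $-1/2$ by at most $0.09|\delta|$, and $|r_\pm|<12.5\epsilon^2$. Using $0.09\pi\epsilon|\delta|\le0.01\delta^2+2\epsilon^2$ and taking the logarithm, we find
\begin{equation}\label{band}
\Big|\ln|M_+|-\frac{\pi\epsilon}{2}\sin^2\vartheta+\frac{\delta^2}{2}\Big|\le0.012\,\delta^2+16\,\epsilon^2 .
\end{equation}

All other modes have $|M_\pm|\le1+0.3\epsilon$. For $M_-$ in this band that follows from \eqref{Mexp}. Outside the band there are three cases.
\begin{itemize}
\item If $\Theta$ is at least $0.07$ away from every multiple of $\pi$, then $|M_\pm|\le\cos0.07+e^{2\epsilon}-1<1$.
\item If $|\Theta-m\pi|<0.07$ with $m\ne1$, and $\Theta\le100$, the last two terms of \eqref{Mexp} are at most $0.06\epsilon$ and $0.21\epsilon$ in modulus.
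\item If $\Theta>100$, we integrate $\beta_1$ by parts. The end values and the total variation of $\gamma/q$ add up to less than $6.1\pi\epsilon$, so $|\beta_1|\le6.1\pi\epsilon/(2k\eta_1)<0.1\epsilon$, and \eqref{born} gives the claim.
\end{itemize}

As a seed we take the magnetic spectrum of the vacuum, $P(k)=k/2$ per polarization, cut off at the magnetic diffusion scale $k^{-1}\sim1$~AU \cite{GR}. Independent fluctuations supplied by the plasma would only add to the result. After $N$ cycles,
\begin{equation}\label{BN}
B_N^2=\sum_\pm\int\frac{d^3k}{(2\pi)^3}\,P(k)\,|M_\pm|^{2N}.
\end{equation}
By \eqref{band}, the band contributes a Gaussian integral in $\delta$ and $\cos\vartheta$. With $k_*=\pi/\eta_1$,
\begin{equation}\label{result}
B_N^2\simeq\frac{k_*^4}{8\pi^3}\int d\delta\,d(\cos\vartheta)\;e^{\pi\epsilon N\sin^2\vartheta-N\delta^2}
\simeq\frac{k_*^4\,e^{\pi\epsilon N}}{8\pi^2N\sqrt{\pi\epsilon}} .
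\end{equation}
For $N\ge10^4$ the Gaussian tails are negligible. The variation of the measure across the band and the term $0.012\delta^2$ in \eqref{band} together change $B_N^2$ by less than $9\%$. Hence \eqref{result} gives the rms field in the band to within a factor $1.05\,e^{16N\epsilon^2}$.

Let us choose $\eta_1=1$~Mpc, so that half a wavelength of the growing field is 1~Mpc today. With $1~\mathrm{G}=1.95\times10^{-20}~\mathrm{GeV}^2$ we have $k_*^2=2.07\times10^{-56}$~G. For $N=6.7\times10^4$, Eq.~\eqref{result} gives $1.9\times10^{-13}$~G, and the error factor is $3.07$. The whole seed has an rms value of about $10^{-35}$~G, so the other modes, amplified by at most $e^{0.3\epsilon N}$, contribute less than $10^{-26}$~G. We conclude that
\begin{equation}\label{number}
6\times10^{-14}~\mathrm{G}<B_N<6\times10^{-13}~\mathrm{G}.
\end{equation}
This lies above the lower bounds of Ref.~\cite{HESS} and well below the nanogauss upper limits from the microwave background \cite{DN}. The large number of cycles reflects the weakness of the anisotropy. For $\Gamma=100$, Eq.~\eqref{main} guarantees a mode that gains a factor $10^{43}$ in twenty cycles.

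The field \eqref{number} has a distinctive geometry. Its wave vectors have an rms value of $\cos\vartheta$ of about $(2\pi\epsilon N)^{-1/2}\approx0.05$. It therefore points almost along the symmetry axis and alternates in sign across it. The blazar bounds assume a statistically isotropic field and probe its component transverse to the line of sight, so the comparison applies to lines of sight that are not close to this axis.

Finally we check backreaction. By \eqref{BN}, $B_N^2$ is a convex function of $N$, so the field in every earlier cycle obeyed the upper bound in \eqref{number}. Within the empty phase, \eqref{energy} allows $Q$ to rise by at most a factor $e^{4\epsilon}$. The present photon energy density $\rho_{\gamma0}$ equals that of a field of $3.2\times10^{-6}$~G, so throughout the evolution
\begin{equation}
\rho_E+\rho_B<10^{-13}\,\rho_{\gamma0}\,a^{-4}.
\end{equation}
If the empty phase lies at $a>10^{-10}$, the rms electric field also stays more than five orders of magnitude below the Schwinger value of $4.4\times10^{13}$~G. The electric charge is constant, so there is no strong coupling.

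\section{Conclusions}\label{sec:concl}

Our results rest on two assumptions. The first is that the cyclic background is given. We have not identified the source of the anisotropic pressure \eqref{stress}. Nor have we studied the stability of the cycles against the production of entropy, gravitons or other particles \cite{GHRT}, which depends on the theory of gravity and is an issue for the isotropic model as well. The second assumption, taken from Ref.~\cite{LP}, is that each cycle has a phase without currents. The transitions into and out of it must be quick enough for the quantity $\chi$ in \eqref{chi} to be small.

Under these assumptions we have determined exactly when a periodic Bianchi~I Universe amplifies the standard Maxwell field. An isotropic cycle gives no net gain. A cycle with any shear in its empty phase gives exponential growth, with a largest gain between $1+\frac32(\Gamma-1)$ and $e^{\ell/2}$, and neither constant can be improved.

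Compared with Ref.~\cite{LP}, the mechanism needs no electric seed, produces a net amplification and fixes a coherence scale. Compared with Ref.~\cite{PMD}, our example reaches a field six orders of magnitude stronger on the same scale, with an anisotropy about a thousand times weaker, because the gain accumulates over cycles.

The strength \eqref{number} depends on the number of elapsed cycles. It shows that the observed range is reached while the linear treatment is valid, and it is not a unique prediction. In an eternal Universe the growth must end through nonlinear effects, whose saturation level we have not computed.

\end{document}
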